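\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\diag}{diag}

\title{A Kronecker Form for Matrix Polynomials\\ of Arbitrary Degree over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anguas, Dopico, Hollister and Mackey \cite{ADHM} obtained a degree-preserving Schur-like form for regular matrix polynomials over arbitrary fields. This paper obtains the analogue of the Kronecker form. Every matrix polynomial of degree $d$, regular or singular, square or rectangular, over any field, shares its size, degree, elementary divisors and minimal indices with a direct sum of explicit indecomposable band matrices. Each block carries at most $d$ distinct irreducible divisors and minimal indices in total. The nonzero entries of each row and each column occupy at most $d+3$ consecutive positions. Over an algebraically closed field $d+1$ positions suffice, and for $d=1$ the result is Kronecker's form. The bounds $d$ and $d+1$ are optimal for every $d$, and $d+3$ cannot in general be lowered below $d+2$.
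\end{abstract}

{\small
\noindent{\bf Key words.} matrix polynomials, Kronecker form, band matrix, complete eigenstructure, minimal indices, arbitrary field, inverse problem.

\smallskip
\noindent{\bf AMS subject classification.} 15A18, 15A21, 15A22, 15A29, 15A54.}

\section{Introduction}

The theory of matrix pencils rests on two reductions. The Schur form is triangular. The Kronecker form is a direct sum of bidiagonal blocks, each carrying one elementary divisor or one minimal index \cite{Gant}. In degree $d>1$ constant transformations achieve neither, so one looks instead for a simple polynomial with the same size, degree and eigenstructure as the given one.

Much is known about the Schur side of this problem. Triangular forms over algebraically closed fields are constructed in \cite{GLR,TZ,TTZ}, and ways of computing triangular and Hessenberg forms are studied in \cite{NTTZ}. Anguas, Dopico, Hollister and Mackey \cite{ADHM} treat regular polynomials over an arbitrary field, provided some element of the field, or $\infty$, is not an eigenvalue. They obtain a quasi-triangular form whose diagonal blocks are no larger than the degrees of the irreducible divisors. It is also known which eigenstructures occur in a given degree, by \cite{DDV} for infinite fields and \cite{ABMR} for all fields. These theorems do not control sparsity: the upper triangle, or the whole realization, may be full.

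Less is known about the Kronecker side. A direct-sum form for quadratic polynomials was announced by De Ter\'an, Dopico and Mackey \cite{DDMq}. In higher degree the problem has been pursued by Hollister and Mackey \cite{Holl,HM}, with sparse direct sums for strictly regular data over algebraically closed fields and products of sparse factors for general data. I know of no form that covers all degrees, all fields and singular polynomials, and of no bound on the bandwidth that such a form needs.

The purpose of this paper is to supply both. Theorem~\ref{thm.main} replaces any matrix polynomial of degree $d$ by a direct sum of indecomposable blocks, each given by an explicit construction. The number of distinct irreducible divisors and minimal indices in a block is at most $d$. The nonzero entries of each row and column lie in at most $d+3$ consecutive positions, or $d+1$ over an algebraically closed field. These bounds do not depend on the size of the polynomial, on its multiplicities, or on the degrees of its irreducible divisors. No hypothesis on the field is needed for the bound $d+3$. In particular, every point of a finite field, as well as $\infty$, may be an eigenvalue.

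The paper is arranged as follows. Section~\ref{sec.pre} sets up homogeneous notation. Section~\ref{sec.dec} states the main theorem and bounds the content of an indecomposable block. That bound rests on a pigeonhole argument related to Lambert's theorem on zero sums \cite{Lam} and to the partitioning lemma of \cite{ADHM}. Section~\ref{sec.blocks} builds the blocks, using three existing ideas. Minimal indices are carried by the zigzag matrices of \cite{DDMV}. When all irreducible divisors are linear, factors are moved along the diagonal as in \cite{GLR,TTZ,ADHM}, in an order that confines the fill-in. (For regular polynomials this part may overlap with \cite{Holl,HM}, and no priority is claimed there.) Over a general field such factors may not exist, and we border the matrix with dual minimal bases as in \cite{DPV}, alternating between rows and columns as in Fiedler's pentadiagonal companion matrix \cite{Fie}. Section~\ref{sec.sharp} proves the lower bounds.

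\section{Preliminaries}\label{sec.pre}

Let $\F$ be any field and $S=\F[x,y]$. A \emph{form} is a homogeneous element of $S$. A matrix polynomial $P(\la)$ has \emph{grade} $d\ge1$ if it is regarded as a polynomial of degree at most $d$. We identify it with the matrix of forms $y^dP(x/y)$.

Let $M$ be a matrix of rank $r$ over $S$ whose minors are all forms. Its \emph{invariant forms} $s_1\mid s_2\mid\dots\mid s_r$ are defined, up to scalars, by
\[
 s_1\cdots s_i=\gcd\{\,i\times i\text{ minors of }M\,\}.
\]
For an irreducible form $\pi$, the exponents of $\pi$ in $s_1,\dots,s_r$ are those of the Smith form of $M$ over the discrete valuation ring $S_{(\pi)}$. Hence two matrices that are equivalent over every $S_{(\pi)}$ have the same invariant forms.

For a matrix polynomial $P$, setting $y=1$ in the $s_i$ gives the invariant polynomials, and the exponents of $y$ are the partial multiplicities at $\infty$. The exponent of $y$ in $s_1$ is $d-\deg P$. The irreducible factors of $s_r$, taken up to scalars, are the \emph{irreducible divisors} of $P$. Thus an eigenvalue at $\infty$ counts as the irreducible divisor $y$.

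A matrix of full row rank with homogeneous rows is a \emph{minimal basis} if its maximal minors have no common factor. If its rows span the right (left) null space of $P$, then its row degrees are the right (left) \emph{minimal indices} of $P$ \cite{For}. The invariant forms and the two multisets of minimal indices make up the \emph{complete eigenstructure} of $P$. An invertible linear substitution in $x,y$ acts on the invariant forms by the same substitution, and changes neither the minimal indices nor the zero pattern.

\begin{theorem}[Index Sum Theorem \cite{DDM}]
If $P$ has grade $d$, invariant forms $s_1,\dots,s_r$, right minimal indices $\eps_i$ and left minimal indices $\eta_i$, then
\begin{equation}\label{eq.sum}
 \sum\deg s_i+\sum\eps_i+\sum\eta_i=dr .
\end{equation}
\end{theorem}

\begin{definition}
A \emph{list} of grade $d$ consists of nonzero forms $s_1\mid\dots\mid s_r$, with $r\ge0$, and two multisets of nonnegative integers $\eps_i$ and $\eta_i$, satisfying \eqref{eq.sum}. The \emph{sum} of two lists is obtained by uniting the multisets and taking the invariant forms of the diagonal matrix made from both chains. A nonempty list is \emph{indecomposable} if it is not a sum of two nonempty lists.
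\end{definition}

A direct sum of matrix polynomials realizes the sum of their lists. A list determines the size and degree of any realization, and every list is a finite sum of indecomposable ones. Three kinds of indecomposable list will be called \emph{trivial}: one right index equal to $0$, one left index equal to $0$, and one form of degree $d$. They are realized by matrices of size $0\times1$, $1\times0$ and $1\times1$.

\begin{definition}
A matrix has \emph{width} at most $\omega$ if the nonzero entries of each row lie in $\omega$ consecutive columns, and those of each column lie in $\omega$ consecutive rows.
\end{definition}

\noindent A direct sum of matrices of width at most $\omega$ has width at most $\omega$.

\section{Decomposition of the complete eigenstructure}\label{sec.dec}

\begin{theorem}[Kronecker Form of Grade $d$]\label{thm.main}
Let $P$ be any matrix polynomial of grade $d\ge1$ over any field $\F$. There is a matrix polynomial
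\[
 K=K_1\oplus\dots\oplus K_t
\]
over $\F$, with the same size, grade, degree and complete eigenstructure as $P$, in which every $K_i$ has an indecomposable eigenstructure and the following hold.
\begin{enumerate}
\item[\rm(a)] The number of distinct irreducible divisors of $K_i$, plus the number of its minimal indices, is at most $d$.
\item[\rm(b)] $K$ has width at most $d+3$.
\item[\rm(c)] Suppose that all irreducible divisors of $P$ are linear and $|\F|\ge d$, as happens when $\F$ is algebraically closed. Then $K$ can be chosen with width at most $d+1$, and with every nonzero entry a product of linear forms. If $P$ is also regular, this $K$ is upper triangular and vanishes above its $d$th superdiagonal.
\end{enumerate}
More generally, every list of grade $d$ is realized by such a $K$.
\end{theorem}

The proof occupies this section and the next. Equation \eqref{eq.sum} says that the invariant forms of degree below $d$ fall short by exactly the amount supplied by the forms of degree above $d$ and by the minimal indices. We first show that an indecomposable list has few suppliers. We then lay out supply and demand along one interval. The block is built by moving along that interval, and each step touches only a few neighbouring rows and columns.

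\subsection{A combinatorial lemma}

\begin{lemma}[Content of an Indecomposable List]\label{lem.content}
Let $\cL$ be an indecomposable list of grade $d$ with $r\ge1$. Let $\nu$ be the sum of
\begin{itemize}
\item the number of distinct irreducible factors of $s_r$,
\item the number of minimal indices, and
\item the number of $i<r$ with $\deg s_i>d$.
\end{itemize}
Then $\nu\le d$.
\end{lemma}

\begin{proof}
A zero index, or a form $s_i$ of degree $d$ with $i<r$, could be split off, so there is none. Let $s_1,\dots,s_m$ be those among $s_1,\dots,s_{r-1}$ that have degree less than $d$. Introduce \emph{bins} $0,1,\dots,m$ with capacities $\kappa_0=d$ and $\kappa_i=d-\deg s_i$, so that
\[
 1\le\kappa_m\le\dots\le\kappa_1\le\kappa_0 .
\]
Introduce also $\nu$ \emph{tokens} of positive weight. Each maximal prime power dividing $s_r$ is a token, weighted by its degree. Each minimal index is a token, weighted by its value. Each $s_i$ with $m<i<r$ is a token, of weight $\deg s_i-d$. By \eqref{eq.sum} the total weight equals the total capacity. Write $|\cA|$ for the weight of a set $\cA$ of tokens.

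For $1\le j\le m$, say that a token \emph{fits} bin $j$ unless it is one of the prime power tokens and its prime divides $s_j$. Indecomposability has the following consequence.
\begin{quote}
$(*)$ If $1\le j\le j'\le m$, no set of tokens that all fit bin $j$ has weight $\kappa_j+\dots+\kappa_{j'}$.
\end{quote}
Indeed, given such a set, move its prime powers from $s_r$ to $s_j$. They are coprime to $s_j$, so the invariant forms of $\diag(s_1,\dots,s_r)$ do not change. The new $s_j$, the forms $s_{j+1},\dots,s_{j'}$, and the other tokens of the set satisfy \eqref{eq.sum}. So does the rest of the data, which includes what is left of $s_r$. This decomposes $\cL$.

Suppose now that $\nu\ge d+1$. At most $\deg s_j=d-\kappa_j$ tokens fail to fit bin $j$, and these sets of failing tokens are nested. We can therefore order the tokens so that
\begin{equation}\label{eq.fit}
 \text{the first $\kappa_j+1$ tokens fit bin $j$,}\qquad 1\le j\le m .
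\end{equation}
For a nonempty set $\cA$ of tokens, let $j(\cA)$ be the largest $j$ with $\kappa_j+\dots+\kappa_m\ge|\cA|$, and put
\[
 \gamma(\cA)=\kappa_{j(\cA)}+\dots+\kappa_m-|\cA|,\qquad\text{so that}\quad 0\le\gamma(\cA)<\kappa_{j(\cA)} .
\]
Put $j(\emptyset)=m+1$ and $\gamma(\emptyset)=0$.

Deal the tokens in order onto two piles $\cA$ and $\cB$. The first goes to $\cA$. Each later token goes to $\cB$ if $|\cB|<\kappa_{j(\cA)}$, and otherwise to $\cA$. In particular the second token goes to $\cB$. The rule ensures:
\begin{quote}
$(**)$ Once a nonempty state $\cA'$ of the first pile has been enlarged, $|\cB|\ge\kappa_{j(\cA')}>\gamma(\cA')$.
\end{quote}
While dealing, keep a record. Start it with $\gamma(\emptyset)=0$. Record $\gamma(\cA)$ after each addition to $\cA$, and record $|\cB|$ just before each addition to $\cB$ other than the first. Exactly $\nu$ numbers are recorded, and when the $n$th is recorded at most $n$ tokens have been dealt. Since $\kappa_{j(\cA)}$ never decreases, all numbers recorded so far lie in $\{0,\dots,\kappa_{j(\cA)}-1\}$.

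As $\nu>d$, some number is repeated. Stop at the first repetition, say at the $n$th record, and put $j=j(\cA)$. Then $n-1\le\kappa_j$. If $j\ge1$, it follows from \eqref{eq.fit} that all tokens dealt so far fit bin $j$.

The records from $\cB$ are positive and strictly increasing. By $(**)$, the current $|\cB|$ exceeds $\gamma(\cA')$ for every earlier state $\cA'$ of the first pile. So the repetition involves the current pile $\cA$, in one of two ways.

\smallskip
\noindent\emph{Case 1: $\gamma(\cA)=|\cB'|$ for a recorded state $\cB'$ of the second pile.} Then $\cA\cup\cB'$ has weight $\kappa_j+\dots+\kappa_m$. It omits the token that follows $\cB'$ in the second pile, so its weight is less than the total. Hence $j\ge1$, contradicting $(*)$.

\smallskip
\noindent\emph{Case 2: $\gamma(\cA)=\gamma(\cA')$ for an earlier state $\cA'$ of the first pile.} Then $\cA\setminus\cA'$ has weight $\kappa_j+\dots+\kappa_{j(\cA')-1}$, so $(*)$ forces $j=0$. The tokens outside $\cA$ then have total weight $\gamma(\cA)=\gamma(\cA')$. If $\cA'$ is empty this is impossible, because the second token is outside $\cA$. If $\cA'$ is nonempty it contradicts $(**)$.
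\end{proof}

\subsection{The layout of an indecomposable list}\label{sec.layout}

Fix a nontrivial indecomposable list $\cL$. It has no zero index and no form of degree $d$. Call a form \emph{short} if its degree is less than $d$, and \emph{long} if its degree is greater. Name the short forms $g_1,\dots,g_p$ and the long forms $f_1,\dots,f_\rho$, so that
\[
 g_p\mid\dots\mid g_1\mid f_1\mid\dots\mid f_\rho ,
\]
and put $k_j=d-\deg g_j$.

The \emph{items} of $\cL$ are its right indices, its long forms and its left indices, in that order. Their \emph{lengths} are $\eps_i$, $\deg f_i-d$ and $\eta_i$. If $\rho\ge1$, then $s_r=f_\rho$ has an irreducible factor. So in all cases Lemma~\ref{lem.content} gives
\begin{equation}\label{eq.items}
 \text{$\cL$ has at most $d$ items.}
\end{equation}

By \eqref{eq.sum} the lengths of the items add up to $\Lambda=k_1+\dots+k_p$. Subdivide $[0,\Lambda]$ in two ways: into consecutive \emph{cells} $C_1,\dots,C_p$ of lengths $k_1,\dots,k_p$, and into consecutive intervals for the items. The two subdivisions have no common interior endpoint, since the short forms and items to the left of such a point could be split off.

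The intervals of the common refinement are called \emph{pieces}. A cell contains at most $d$ pieces. Let $c_j$ be the total length of the pieces of $C_j$ that belong to right indices, and let $h_j$ be the same total for left indices.

\begin{example}\label{ex.run}
Let $d=3$, and let $\chi$ be a power of an irreducible form, with $\deg\chi=5$. The list with forms $1,1,\chi,\chi$ and one right index $\eps=2$ is indecomposable. Its cells are $[0,3]$ and $[3,6]$, and its three items occupy $[0,2]$, $[2,4]$ and $[4,6]$. There are four pieces, with $c_1=2$ and $c_2=h_1=h_2=0$.
\end{example}

\section{Construction of the blocks}\label{sec.blocks}

We keep the notation of Section~\ref{sec.layout}. If $\rho\ge1$, the cells containing pieces of long forms are consecutive, say $C_a,\dots,C_b$. Among these, only $C_a$ can have $c_j>0$, and only $C_b$ can have $h_j>0$. Let $w_j$ be the number of pieces of $C_j$ that belong to long forms. Then
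\begin{equation}\label{eq.w}
 \sum_{j=a}^b(w_j-1)=\rho-1 .
\end{equation}
Put $e_{a-1}=1$ and $e_j=e_{j-1}+w_j$ for $a\le j\le b$. Thus $e_b=\rho+b-a+1\ge2$.

\begin{definition}
A \emph{core} for $\cL$ is an $e_b\times e_b$ matrix $T$ of forms whose invariant forms are $g_b,\dots,g_a,f_1,\dots,f_\rho$. Its entries must have degree $d$, lowered by $c_a$ in the first column and by $h_b$ in the last row. (The zero form has every degree.)
\end{definition}

\subsection{Attaching the minimal indices}

The following is a version of the zigzag construction in \cite{DDMV}.

\begin{lemma}\label{lem.zig}
Let a segment be subdivided in two ways, with integer endpoints and no common interior endpoint. Let $z_0<\dots<z_m$ be all the endpoints. Define matrices $Z$ and $Z'$ with columns $0,\dots,m$ as follows. For each interval $[u,u']$ of the first subdivision, $Z$ has a row with entries $x^{z_i-u}y^{u'-z_i}$. For each interval $[u,u']$ of the second, $Z'$ has a row with entries $(-1)^ix^{u'-z_i}y^{z_i-u}$. In both cases the entries with $z_i\notin[u,u']$ are zero. Then $Z$ and $Z'$ are minimal bases, and the rows of $Z'$ span the right null space of $Z$.
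\end{lemma}

\begin{proof}
In either matrix, the columns at the left endpoints of its intervals form a triangular submatrix, and so do the columns at the right endpoints. Up to sign, one of the two determinants is a power of $x$ and the other is a power of $y$. So both matrices are minimal bases.

Two intervals from different subdivisions are either disjoint or meet in some $[z_{i-1},z_i]$. In the second case, columns $i-1$ and $i$ contribute the same monomial, with opposite signs, to the product of the two rows. Hence $ZZ'^{\,T}=0$. Finally, the numbers of rows of $Z$ and $Z'$ add up to $m+1$.
\end{proof}

Apply the lemma to the part of $[0,\Lambda]$ occupied by the right indices, subdivided first by the cells and second by the items. Call the resulting matrix $Z_\eps$. Its row degrees are the nonzero $c_j$. Define $Z_\eta$ in the same way from the left indices, with row degrees the nonzero $h_j$. Either matrix may be absent. Given a core $T$, put
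\[
 W=\diag(g_1,\dots,g_{a-1})\oplus T\oplus\diag(g_{b+1},\dots,g_p).
\]
If $\rho=0$, put $W=\diag(g_1,\dots,g_p)$. Define
\begin{equation}\label{eq.K}
 K_\cL=(I\oplus Z_\eta)^T\;W\;(Z_\eps\oplus I).
\end{equation}

\begin{lemma}\label{lem.assemble}
$K_\cL$ is a matrix polynomial of grade $d$ that realizes $\cL$.
\end{lemma}

\begin{proof}
For a cell outside the core, $\deg g_j=d-c_j-h_j$. Together with the definition of a core, this shows that every entry of $K_\cL$ has degree $d$. Over each $S_{(\pi)}$ a minimal basis can be completed to an invertible matrix, so $K_\cL$ has the invariant forms of $W$. Since $W$ is nonsingular, the right null space of $K_\cL$ is that of $Z_\eps\oplus I$. By Lemma~\ref{lem.zig} its minimal indices are the $\eps_i$. The left indices follow by transposition.
\end{proof}

The shape of $K_\cL$ is easy to describe. The right factor in \eqref{eq.K} replaces each of the first few columns of $W$ by several adjacent monomial multiples of itself. It merges the last copy of one such column with the first copy of the next. Merged columns come from different diagonal blocks of $W$, so no two nonzero entries are added together. The left factor treats the last few rows in the same way. Every nonzero entry of $K_\cL$ is therefore a monomial times an entry of $W$.

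Let $n_\eps$ be the number of pieces of right indices in $C_a$, and $n_\eta$ the number of pieces of left indices in $C_b$. We obtain two facts.
\begin{itemize}
\item[(S1)] The submatrix of $K_\cL$ coming from $T$ has $n_\eps+1$ copies of the first column of $T$ and $n_\eta+1$ copies of its last row. The rows and columns through this submatrix contain at most two further nonzero entries. One is immediately above its upper left corner, and the other is immediately to the right of its lower right corner.
\item[(S2)] Every other row or column of $K_\cL$ has its nonzero entries in at most $d+1$ consecutive positions.
\end{itemize}
To see (S2), take a cell outside the core, with $n'$ pieces of right indices and $n''$ pieces of left indices. It produces a block of size $(n''+1)\times(n'+1)$, and $n'+n''\le d$. A row of this block is merged only if $n''\ge1$. The merged row then has at most $n'+2\le d+1$ entries, where we count it with the earlier of the two blocks. Columns are handled symmetrically.

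\subsection{A triangular core when the irreducible divisors are linear}

\begin{prop}\label{prop.split}
Suppose that $\rho\ge1$ and that the forms of $\cL$ are products of linear forms, none divisible by $y$. Then $\cL$ has an upper triangular core whose nonzero entries are products of linear forms. Each nonzero entry has both of its indices in one of the intervals $[e_{j-1},e_j]$.
\end{prop}

\begin{proof}
Set $y=1$ and work over $\F[\la]$. We grow an upper triangular matrix
\[
 M=\begin{bmatrix}*&R\\0&\varphi\end{bmatrix}
\]
whose last diagonal entry $\varphi$ is called the \emph{carry}. Given polynomials $s$ and $t$, consider two moves:
\[
 \text{(I) if }s\mid t\mid\varphi:\quad
 \begin{bmatrix}*&R&0\\0&t&s\\0&0&\varphi s/t\end{bmatrix},
 \qquad
 \text{(II) if }\varphi\mid t\mid s:\quad
 \begin{bmatrix}*&(t/\varphi)R&R\\0&t&\varphi\\0&0&\varphi s/t\end{bmatrix}.
\]
Both matrices are unimodularly equivalent to $M\oplus[s]$. For (I), subtract $t/s$ times the last column from the middle column, and then $\varphi/t$ times the middle row from the last row. For (II), do the same with the multipliers $t/\varphi$ and $s/t$. In each case the result is $M\oplus[s]$ up to signs and permutations.

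Start from $M=[f_1]$, and make one move for each piece of a long form, from left to right. For the first such piece in a cell $C_j$, use move (I) with $s=g_j$. Any other piece begins the interval of some $f_i$, and for it we use move (II) with $s=f_i$. Take $\deg t=d-c_a$ in the first move and $\deg t=d$ in all later ones.

Three properties hold after each move, by induction.
\begin{enumerate}
\item If the piece just treated belongs to $f_i$ and $C_j$, then
\[
 \deg\varphi=d+(\text{right endpoint of the interval of }f_i)-(\text{right endpoint of }C_j).
\]
\item Every unused short form among $g_a,\dots,g_b$ divides $\varphi$, and $\varphi$ divides every unused long form.
\item Every nonzero entry of $R$ divides $\varphi$ and has degree less than $d$.
\end{enumerate}
Property 1 holds because the first move adds $c_a-k_a$ to $\deg\varphi$, a later move (I) subtracts $k_j$, and a move (II) adds $\deg f_i-d$. It shows that $\deg\varphi>d$ before each move (I), and $\deg\varphi<d$ before each move (II). Properties 2 and 3 persist because the new carry lies between $s$ and $\varphi$ in the divisibility order. All polynomials involved split into linear factors, so a suitable $t$ always exists.

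At the end the diagonal entries have exact degrees $d-c_a,d,\dots,d,d-h_b$. By property 3, all other entries have degree at most $d$. Homogenize to the degrees required of a core. The determinant is not divisible by $y$, so the invariant forms are the required ones. Finally, move (I) starts a fresh last column, and move (II) only rescales and copies that column. So the entries created for $C_j$ have both indices in $[e_{j-1},e_j]$.
\end{proof}

\begin{example}
Take $\chi=\la^5$ in Example~\ref{ex.run}. The moves are (I), (I), (II), and the successive carries are $\la^5,\la^4,\la,\la^3$. With $Z_\eps=[\,1\;\;\la^2\,]$ we obtain
\[
 T=\begin{bmatrix}\la&1&0&0\\0&\la^3&\la^2&1\\0&0&\la^3&\la\\0&0&0&\la^3\end{bmatrix},
 \qquad
 K_\cL=\begin{bmatrix}\la&\la^3&1&0&0\\0&0&\la^3&\la^2&1\\0&0&0&\la^3&\la\\0&0&0&0&\la^3\end{bmatrix}.
\]
\end{example}

\subsection{A band core over an arbitrary field}

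In general the divisors $t$ used above do not exist. Instead of factoring the carry, we now cut up its sequence of coefficients. The tool is a variant of the bordering used for $\ell$-ifications in \cite{DPV}.

\begin{lemma}[Bordering]\label{lem.border}
Let $v$ be a row of $n+1$ elements of $S$ with no common factor. Let $N$ be an $(n+1)\times n$ matrix over $S$ whose maximal minors have no common factor, and suppose that $vN=0$. If $g$ divides every entry of $A$, then over every $S_{(\pi)}$
\[
 \begin{bmatrix}A\\ gv\end{bmatrix}\quad\text{is equivalent to}\quad AN\oplus[g].
\]
\end{lemma}

\begin{proof}
Choose a column $u$ over $S_{(\pi)}$ with $vu=1$. Modulo $\pi$, the columns of $N$ are independent and are annihilated by $v$, while $u$ is not. So $[\,N\;\;u\,]$ is invertible. Now
\[
 \begin{bmatrix}A\\ gv\end{bmatrix}[\,N\;\;u\,]=\begin{bmatrix}AN&Au\\0&g\end{bmatrix},
\]
and row operations remove $Au$, since it is divisible by $g$.
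\end{proof}

\begin{prop}\label{prop.general}
Let $\F$ be any field and let $\rho\ge1$. Then $\cL$ has a core of width at most $\rho+3$. Its first column vanishes outside the first $\rho+2$ rows, and its last row vanishes outside the last $\rho+2$ columns.
\end{prop}

\begin{proof}
We make one step for each of the cells $C_a,\dots,C_b$, in that order. The steps alternate between \emph{row steps} and \emph{column steps}, and the last one is a row step. In the intermediate matrices, every row and column has an integer \emph{weight}. Each entry is a form whose degree is $d$ plus the weight of its row plus the weight of its column.

\smallskip
\noindent\underline{The state before a step.} Start from $\diag(f_1,\dots,f_\rho)$. Before step $j$, the matrix has the form
\[
 M=M_0\oplus\diag(\text{long forms not yet reached}),
\]
where $M_0$ has order $e_{j-1}$. Initially $M_0=[f_1]$. The last diagonal entry of $M_0$ is the \emph{carry}. It represents the first long form that has a piece in $C_j$. We maintain two conditions.
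\begin{itemize}
\item[(H1)] Consider the carry, or a long form not yet reached. Its column weight is the total length of its pieces in the remaining cells with row steps. Its row weight is the total length of its pieces in the remaining cells with column steps. All other weights are $0$, except that the first column has weight $-c_a$ once step $a$ has been made.
\item[(H2)] Every entry is divisible by $g_j$. If the column of the carry has weight $q$, then the other entries in that column are divisible by $g_jy^q$. The same holds for the row of the carry.
\end{itemize}
Initially (H1) defines the weights, and (H2) is clear.

\smallskip
\noindent\underline{A row step.} Write $g,k,c,h,w$ for $g_j,k_j,c_j,h_j,w_j$. Let $\ell_1,\dots,\ell_w$ be the lengths of the pieces of long forms in $C_j$, so that
\[
 k=c+\ell_1+\dots+\ell_w+h .
\]
Let $gF_1,\dots,gF_w$ be the corresponding diagonal entries of $M$, the first being the carry. Let $q_i$ and $r_i$ be their column and row weights. By (H1), $q_i=\ell_i$ and $r_i=0$ for $i<w$, while $q_w\ge\ell_w$. Put
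\[
 X_i=x^{\ell_i+\dots+\ell_w},\qquad Y_i=y^{c+q_1+\dots+q_i}\qquad(1\le i\le w),
\]
\[
 X_{w+1}=Y_0=1,\qquad v_m=Y_mX_{m+1}\qquad(0\le m\le w).
\]
Since $\deg F_i=k+q_i+r_i=\deg X_i+\deg Y_i+h+r_i$, every term of $F_i$ that is not divisible by $X_i$ is divisible by $y^{r_i}Y_i$. Collecting these terms in $\alpha_iY_i$, we write
\begin{equation}\label{eq.cut}
 F_i=\alpha_iY_i-\beta_iX_i,\qquad y^{r_i}\mid\alpha_i .
\end{equation}

Replace the $w$ columns of $gF_1,\dots,gF_w$ by $w+1$ columns, labelled $0,\dots,w$, of weights $-c,0,\dots,0,q_w-\ell_w$. In the row of $gF_i$, the entry in column $m$ is
\begin{equation}\label{eq.entries}
 g\,\alpha_i\,\frac{v_m}{X_i}\quad\text{if }m<i,\qquad\qquad g\,\beta_i\,\frac{v_m}{Y_i}\quad\text{if }m\ge i .
\end{equation}
These are forms, because $X_i\mid v_m$ for $m<i$ and $Y_i\mid v_m$ for $m\ge i$. Any other nonzero entry of the old columns lies above the carry. Divide it by $y^{q_1}$, as (H2) allows, and put it in column $0$. Such entries occur only after the first step, and then $c=0$. Call the resulting matrix $A$. All its entries are divisible by $g$.

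Finally, adjoin a row of weight $-h$, with entries $gv_0,\dots,gv_w$ in the new columns and zeros elsewhere. Place it just before the row of $gF_w$, except in the last step, where it is placed last.

The degrees are correct. Indeed, $\deg v_m$ is $k-h$ plus the weight of column $m$, and
\[
 \deg\alpha_i-\deg X_i=\deg\beta_i-\deg Y_i=h+r_i .
\]

To find the invariant forms, let $N_0$ have rows $0,\dots,w$ and columns $1,\dots,w$, with $Y_i/Y_{i-1}$ in position $(i-1,i)$, with $-X_i/X_{i+1}$ in position $(i,i)$, and with zeros elsewhere. Then $(v_0,\dots,v_w)N_0=0$. The $v_m$ include a power of $x$ and a power of $y$. Up to sign, so do the maximal minors of $N_0$. Multiplying the row \eqref{eq.entries} by $N_0$ gives $g(\alpha_iY_i-\beta_iX_i)=gF_i$ in column $i$ and zero in the other columns. The entries that were divided by $y^{q_1}$ are restored. Hence $AN=M$ for $N=I\oplus N_0\oplus I$. By Lemma~\ref{lem.border}, the new matrix is equivalent to $M\oplus[g]$ over every $S_{(\pi)}$.

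If this is not the last step, the new carry is $g\beta_w$, and (H1) holds by construction. The other entries of its column are $gY_w$ and $g\beta_iY_w/Y_i$ for $i<w$. These are divisible by $gy^{q_w}$. The other entries of its row are multiples of $g\alpha_w$ or, when $w=1$, old entries of the row of the carry. These are divisible by $gy^{r_w}$, by \eqref{eq.cut} and (H2). Since $g_{j+1}\mid g_j$, condition (H2) holds for the next step.

\smallskip
\noindent\underline{A column step.} Here $h_j=0$, since the step is not the last. Transpose the matrix, perform the operations above with $(c,h)=(0,c_j)$, and transpose back. The new column has weight $-c_j$. Place it just before the column of $gF_w$, except in the first step, where it is placed first.

After the last step, all weights vanish except $-c_a$ on the first column and $-h_b$ on the last row. The matrix is equivalent over every $S_{(\pi)}$ to $\diag(f_1,\dots,f_\rho,g_a,\dots,g_b)$. It is therefore a core.

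\smallskip
\noindent\underline{The width.} The entries created at step $j$ have both indices in $[e_{j-1},e_j]$. Apart from the carry, which is replaced, such an entry changes position at most once. An entry in the row of the carry moves down by one place if step $j+1$ is a row step with $w_{j+1}=1$, other than the last step. An entry in the column of the carry moves right by one place if step $j+1$ is a column step with $w_{j+1}=1$. No other movement occurs.

Consider a row that first receives entries at step $j$. It receives entries at step $j+1$ only if it holds the carry after step $j$. It still holds the carry after step $j+1$ only if that is a row step with $w_{j+1}=1$. In that case step $j+2$ is a column step, after which the row is finished.

If the row receives nothing at step $j+2$, its entries lie in columns $e_{j-1},\dots,e_{j+1}+1$. If it does receive entries then, step $j+3$ (if there is one) is a row step. Those entries do not move to the right, and the row lies in columns $e_{j-1},\dots,e_{j+2}$. The number of columns involved is thus at most
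\[
 w_j+w_{j+1}+2\qquad\text{or}\qquad w_j+w_{j+1}+w_{j+2}+1 .
\]
By \eqref{eq.w} both numbers are at most $\rho+3$. Rows created in the last step lie in $w_b+1\le\rho+1$ columns. The argument for columns is symmetric.

The first column receives entries only at step $a$, so it vanishes below row $e_a+1\le\rho+2$. The last row is the one adjoined at step $b$, and it lies in the last $w_b+1$ columns.
\end{proof}

\begin{example}
In Example~\ref{ex.run}, let $\chi=\la^5+a_4\la^4+\dots+a_0$ be irreducible. A column step with $w=1$, followed by a row step with $w=2$, leads to
\[
 K_\cL=\begin{bmatrix}
 \la&\la^3&a_0&0&0\\
 1&\la^2&-a_3\la^2-a_2\la-a_1&\la^3+a_4\la^2&\la+a_4\\
 0&0&a_1\la^2+a_0\la&a_1\la+a_0&-\la^3-a_4\la^2-a_3\la-a_2\\
 0&0&\la^3&\la^2&1
 \end{bmatrix}.
\]
The coefficients of $\chi$ are displayed twice, once in the first two rows and once in the third. The first two columns display the minimal index $2$.
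\end{example}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By the Index Sum Theorem the eigenstructure of $P$ is a list, so it suffices to realize an arbitrary list. Write it as a sum of indecomposable lists. Part (a) is Lemma~\ref{lem.content} when the rank is positive, and a list of rank zero is indecomposable only if it is a single zero index. Trivial lists have the realizations given in Section~\ref{sec.pre}. Let $\cL$ be a nontrivial summand. By Lemma~\ref{lem.assemble} it is realized by $K_\cL$, for any choice of core. If $\rho=0$, no core is needed and (S2) gives width at most $d+1$. So assume that $\rho\ge1$.

For (b), use the core from Proposition~\ref{prop.general}. By (S1), a row of $K_\cL$ through the core has its nonzero entries in at most $\rho+3+n_\eps$ consecutive positions. This includes the row with the extra entry, because the last row of $T$ lies in its last $\rho+2$ columns. For columns the bound is $\rho+3+n_\eta$. Both $\rho+n_\eps$ and $\rho+n_\eta$ are at most the number of items, which is at most $d$ by \eqref{eq.items}. With (S2), this gives width at most $d+3$.

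For (c), note that $\cL$ has at most $d$ irreducible divisors, while there are $|\F|+1>d$ linear forms up to scalars. After a linear substitution, which we undo at the end, we may assume that $y$ is not an irreducible divisor. Use the core from Proposition~\ref{prop.split}. Since it is upper triangular, each of its rows and columns lies in a single interval $[e_{j-1},e_j]$, which has $w_j+1\le d+1$ positions.

The first column and the last row of this core each have just one nonzero entry. So in (S1), each of their copies has at most two nonzero entries, and these are adjacent. The only other lines that grow are the first row, to $w_a+n_\eps+1$ positions, and the last column, to $w_b+n_\eta+1$ positions. Both numbers are at most $d+1$, because a cell has at most $d$ pieces. All nonzero entries are products of linear forms.

If $P$ is regular, every block is a triangular core or is $1\times1$. Their direct sum is upper triangular with nonzero diagonal and has width at most $d+1$. It therefore vanishes above its $d$th superdiagonal.
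\end{proof}

\begin{remark}
Let $d=1$. By Lemma~\ref{lem.content}, each block carries a single elementary divisor or a single minimal index. For $(\la-\mu)^e$ only move (I) occurs, and the block has $\la-\mu$ on the diagonal and $1$ on the superdiagonal. Interchanging $x$ and $y$ gives the block for $\infty$. For a right index, $K_\cL=Z_\eps$ is bidiagonal with rows $[\,1\;\;\la\,]$, and a left index gives the transpose. So part (c) is the Kronecker form, up to the usual conventions on signs and ordering.
\end{remark}

\begin{remark}
For $d\ge2$ the decomposition into indecomposable lists is not unique. For instance, the four simple eigenvalues of a $2\times2$ quadratic can be paired in three ways. The only other choices in the construction are the order of the minimal indices and, in (c), the coordinates and the divisors $t$. Once these choices and the order of the blocks are fixed for each list, $K$ depends only on the complete eigenstructure. It is then a canonical form in the strict sense.
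\end{remark}

\section{More on the bounds}\label{sec.sharp}

\subsection{Sharpness of $d$ and $d+1$}

\begin{example}
The row $[\,1\;\;\la\;\cdots\;\la^d\,]$ has $d$ right minimal indices, all equal to $1$. Its list is indecomposable. No realization has a zero entry, since a zero column would give a zero minimal index. So, over every field, the bounds $d$ in (a) and $d+1$ in (c) cannot be improved.
\end{example}

Regular polynomials need the same width, and may be forced to be dense.

\begin{prop}\label{prop.dense}
Let $n=d+1$, and let $\chi\in\F[\la]$ have degree $n$. Let $P$ be any $n\times n$ matrix polynomial of degree $d$ with invariant polynomials $1,\chi,\dots,\chi$.
\begin{enumerate}
\item[\rm(i)] If $\chi=\la^n$, then $P$ has a row with no zero entry, and has at least $n(n+1)/2$ nonzero entries.
\item[\rm(ii)] If $\chi$ is irreducible, then $P$ has no zero entry.
\end{enumerate}
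\end{prop}

\begin{proof}
By the Smith form, $P_{ij}=u_iv_j$ in the ring $E=\F[\la]/(\chi)$, for some $u_i,v_j\in E$. A polynomial of degree at most $d$ vanishes in $E$ only if it is zero. No nontrivial constant combination of the rows, or of the columns, of $P$ is zero. Hence $(u_i)$ and $(v_j)$ are both bases of $E$ over $\F$. If $E$ is a field, (ii) follows.

If $\chi=\la^n$, sort each basis by order of vanishing at $0$. The ideal $\la^iE$ has dimension $n-i$, so $u_i$ and $v_i$ vanish to order at most $i-1$. Therefore $u_iv_j\ne0$ whenever $i+j\le n+1$, which proves (i).
\end{proof}

Such matrices $P$ exist by Theorem~\ref{thm.main}. So, over every field, there is no general tridiagonal form when $d\ge3$. Over $\mathbb{Q}$ and over finite fields there is not even a general Hessenberg form when $d\ge2$.

\subsection{The optimal width depends on the field}

\begin{prop}\label{prop.lower}
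Let $d$ be odd, let $n=d+2$, and let $\chi\in\F[\la]$ be irreducible of degree $n$. Then no $n\times n$ matrix polynomial of degree $d$ with invariant polynomials $1,1,\chi,\dots,\chi$ has width at most $d+1$.
\end{prop}

\begin{proof}
Let $P$ be such a polynomial. Over the field $E=\F[\la]/(\chi)$ it has rank $2$, so $P_{ij}=u_i^Tv_j$ for two families $(u_i)$ and $(v_j)$ that each span $E^2$. An entry of $P$ vanishes in $E$ only if it is zero. In particular all $u_i$ and $v_j$ are nonzero.

If $P$ has width at most $n-1$, then every row and every column begins or ends with a zero. Thus
\[
 u_i\in v_1^\perp\cup v_n^\perp,\qquad v_j\in u_1^\perp\cup u_n^\perp\qquad\text{for all }i,j .
\]
Since the $v_j$ span $E^2$, the vectors $u_1$ and $u_n$ are independent. The lines $v_1^\perp$ and $v_n^\perp$ are therefore, in some order, the lines spanned by $u_1$ and $u_n$. So each $u_i$ is a multiple of $u_1$ or of $u_n$, and each $v_j$ is orthogonal to exactly one of these two vectors.

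After permuting rows and columns, $P=P_1\oplus P_2$ with both blocks nonempty. The blocks are square because $P$ is regular. Let $P_1$ have order $n_1$, so that $0<n_1<n$. Since $\deg\det P=dn$, we must have $\deg\det P_1=dn_1$. But $\det P_1$ is a constant times a power of $\chi$, so $n\mid dn_1$. As $d$ is odd, $\gcd(d,n)=1$, and this is impossible.
\end{proof}

Over $\mathbb{Q}$ and over every finite field, the least possible general bound on the width in odd degree $d$ is therefore $d+2$ or $d+3$. Over an algebraically closed field it is exactly $d+1$ in every degree.

\section{Conclusion}

Kronecker's reduction of a pencil to a direct sum of bidiagonal blocks has a counterpart in every degree $d$ and over every field. The single elementary divisor or minimal index in a block becomes at most $d$ distinct irreducible divisors and minimal indices. Width $2$ becomes width $d+1$ over algebraically closed fields, and at most $d+3$ in general. The proof has three main parts:
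\begin{itemize}
\item a sharp bound on the content of an indecomposable eigenstructure;
\item a layout on one interval, which handles invariant forms and both kinds of minimal index together;
\item an alternating bordering process that needs neither factorization of the long forms nor a point outside the spectrum.
\end{itemize}

Some questions remain. It is not settled here whether $d+3$ can always be replaced by $d+2$. The core of Proposition~\ref{prop.general} need not be quasi-triangular, and it would be interesting to know whether width $O(d)$ is compatible with the diagonal block sizes obtained in \cite{ADHM}. Band forms that also preserve a symmetry of the coefficients are a natural next step.

\end{document}
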